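\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{OPT}

\begin{document}
\title{Tight Bounds for Approximating\\ Justifying Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An $n/k$-justifying group is a set of candidates that provides justified representation on its own, although it may be smaller than the committee size $k$.
For $n$ voters and $m$ candidates, Elkind et al.\ approximated a smallest such group within factors $\ln(mn)+1$ and $\sqrt{2n}$, and left open whether $O(\ln n)$ is achievable.
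We show that ratio $(1-\eps)\ln(mn)$ is NP-hard to achieve for every polynomial relation between $m$ and $n$, so the answer is negative unless $\mathrm{P}=\mathrm{NP}$.
We improve the second guarantee to $\eps\sqrt{\min\{m,n\}}$, and prove that the exponent $1/2$ is optimal unless 3SAT with $s$ clauses can be solved in time $2^{s^{1-\Omega(1)}}$.
Under the same hypothesis, the time needed for ratio $n^\delta$, where $\delta<1/2$, is $\exp((\ln mn)^{1/\delta-1\pm o(1)})$.
Our proof also shows that $1/2$ is the optimal exponent for approximating {\sc Set Cover} in terms of the number of sets.
\end{abstract}

\section{Introduction}

A university is electing an advisory board by approval ballots.
No large group of like-minded voters should be left without a representative, but the board also needs a lawyer, a student, and someone from each campus.
The fewer seats are spent on the first goal, the more remain for the others.
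How close to the minimum number of seats can an efficient procedure get?

The first goal is formalized by the axiom of \emph{justified representation (JR)} of Aziz et al.~\cite{ABC17}.
With $n$ voters and $k$ seats, it demands that among any $n/k$ voters who agree on some candidate, at least one approves a winner.
Bredereck et al.~\cite{BFKN19} noticed that far fewer than $k$ candidates often meet this demand, and called any set of candidates that does so an \emph{$n/k$-justifying group}.
Every committee containing such a group satisfies JR.

Elkind et al.~\cite{EFI22} explained this observation for random elections and gave three algorithms for approximating a smallest $n/k$-justifying group in arbitrary ones.
With $m$ candidates, \emph{GreedyCC} has ratio $\sqrt{2n}$, \emph{GreedyCandidate} has ratio $\ln(mn)+1$, and a quasi-polynomial-time algorithm has ratio $O(n^\delta)$ for any fixed $\delta>0$.
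They also proved that ratio $(1-\eps)\ln n$ is NP-hard to achieve, and left open whether $O(\ln n)$ is possible in polynomial time.
To our knowledge, these are the best bounds to date.
They differ by a factor of two when $m=n$, and the gap grows from there: in terms of $n$ alone, it is $\ln n$ versus $\sqrt n$.

\subsection{Our Contribution}

We write
\[
\nu:=\min\{m,n\}\qquad\text{and}\qquad \Lambda:=\ln(mn).
\]
In Section~\ref{sec:algorithms}, we improve the ratio $\sqrt{2n}$ to $\eps\sqrt{\nu}$ for any constant $\eps>0$.
We also obtain ratio $O(\nu^\delta)$ in time $\exp(O(\Lambda^{1/\delta-1}\ln\Lambda))$ for $\delta\le1/2$; the earlier algorithm takes time $\exp(O(\Lambda^{1/\delta}))$ for ratio $O(n^\delta)$.
These algorithms are simple, and our main results are the matching lower bounds.
Both lower bounds use a way of turning covering problems into elections, which we describe in Section~\ref{sec:systems}.

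In Section~\ref{sec:log}, we show that GreedyCandidate is optimal, including its leading constant: ratio $(1-\eps)\ln(mn)$ is NP-hard to achieve when $m=\lceil n^a\rceil$, for every fixed rational $a>0$.
This answers the question of Elkind et al.\ in the negative.
We build on the {\sc Set Cover} reduction of Feige~\cite{F98}, as refined by Moshkovitz~\cite{M15} and Dinur and Steurer~\cite{DS14}.
The new step is a gadget in which the hardness due to the voters and the hardness due to the candidates add up.\footnote{For the related problem of meeting $r$ partial covering constraints, Inamdar and Varadarajan~\cite{IV18} proved a lower bound of $\Omega(\log r)$.}

Next, in Section~\ref{sec:sqrt}, we rule out polynomial-time ratios $n^{1/2-\eps}$ and $m^{1/2-\eps}$ under the Satisfiability Hypothesis.
More precisely, when $\Lambda=\Theta(\nu^\mu)$ with $0<\mu<1$, the best polynomial-time ratio is $\nu^{\min\{\mu,1-\mu\}\pm o(1)}$.
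The exponent $1/\delta-1$ in the running time above is optimal too.
As a by-product, {\sc Set Cover} with $M$ sets cannot be approximated within $M^{1/2-\eps}$ in polynomial time, which is tight.
The strongest earlier bound in terms of $M$ that we know of is $2^{\log^{1-o(1)}M}$, proved by Nelson~\cite{N07} under a weaker hypothesis.
Finally, we show that the exponent $1/2$ does require a nearly exponential lower bound for some form of satisfiability.

\section{Preliminaries}

Let $[t]:=\{1,\dots,t\}$.
An instance $I=(C,\calA,k)$ consists of a set $C$ of $m$ candidates, a list $\calA=(A_1,\dots,A_n)$ of non-empty ballots $A_i\subseteq C$, and a positive integer $k\le m$.
We assume $m,n\ge3$, since the other cases are easy to solve exactly.
A set $W\subseteq C$ \emph{covers} voter $i$ if $W\cap A_i\ne\emptyset$.

\begin{definition}
A set $W\subseteq C$ is an \emph{$n/k$-justifying group} if each candidate in $C$ is approved by fewer than $n/k$ of the voters that $W$ does not cover.
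The minimum size of such a group is denoted by $\opt(I)$.
\end{definition}

An algorithm has \emph{ratio} $g$ if it always returns an $n/k$-justifying group of size at most $g\cdot\opt(I)$.
GreedyCC repeatedly selects a candidate with the most uncovered approvers, until its selection is $n/k$-justifying.
About GreedyCandidate we only need that it runs in polynomial time and has ratio $\Lambda+1$~\cite[Thm.~4]{EFI22}.

Ratio $n^\delta$ is achievable in quasi-polynomial time, so it is not expected to be NP-hard.
For such ratios we use the following hypothesis, which goes back to Stearns and Hunt~\cite{SH90}.\footnote{SH is weaker than the Exponential Time Hypothesis and is not contradicted by the recently announced refutations of the latter; see~\cite{MIT26}. It follows from the Almost ETH used in~\cite{KM26}.}

\begin{definition}[Satisfiability Hypothesis, SH]
There is no $\eps>0$ for which satisfiability of 3-CNF formulas with $s$ clauses can be decided in time $2^{O(s^{1-\eps})}$.
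\end{definition}

All of our reductions are deterministic.
In each of them, the number $s$ of clauses is assumed to be sufficiently large in terms of the fixed constants, on which the asymptotic notation may depend.

\section{Improved Algorithms}
\label{sec:algorithms}

We begin with a trade-off between time and approximation.
Its first part is a standard grouping argument (see, e.g.,~\cite{CKW09}).

\begin{theorem}
\label{thm:tradeoff}
Given an instance and a positive integer $g$, one can achieve
\begin{enumerate}[(a)]
\item ratio $g$ in time $2^{m/g}(mn)^{O(1)}$;
\item ratio $g+\ln n+1$ in time $(eg)^{n/g}(mn)^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W^*$ be an optimal group and $t:=|W^*|$. We may assume $t\ge1$.

(a) Split $C$ into $\lceil m/g\rceil$ parts of size at most $g$, and return a smallest $n/k$-justifying union of parts.
The parts that meet $W^*$ form such a union, of size at most $gt$.

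(b) Suppose that GreedyCC has made $h\ge1$ steps, and let $X_h$ be the set of voters who are covered by $W^*$ but not yet by GreedyCC.
The numbers of voters newly covered in successive steps are non-increasing and sum to at most $n$.
Each candidate therefore has at most $n/h$ uncovered approvers left, which gives
\begin{equation}
\label{eq:residual}
|X_h|\le tn/h.
\end{equation}
By trying all values, we may assume that $t$ is known.
Run GreedyCC for $gt$ steps; if it terminates by then, we are done.
Otherwise, enumerate the at most $(eg)^{n/g}$ sets $X$ of at most $n/g$ voters.
For each $X$, extend the current selection by a greedy set cover of $X$, and return a smallest $n/k$-justifying group found.
By~\eqref{eq:residual}, the set $X_{gt}$ is enumerated.
Its greedy cover has at most $(\ln n+1)t$ candidates, and the extended selection is $n/k$-justifying because it covers everyone whom $W^*$ covers.
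\qed
\end{proof}

\begin{corollary}
\label{cor:algorithms}
For constants $\eps>0$ and $\delta\in(0,1/2]$, one can achieve
\begin{enumerate}[(a)]
\item ratio $\max\{1,\eps\sqrt\nu\}$ in polynomial time;
\item ratio $O((1+\nu/\Lambda)\ln\nu)$ in polynomial time;
\item ratio $O(\nu^\delta)$ in time $\exp(O(\Lambda^{1/\delta-1}\ln\Lambda))$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Suppose first that $\nu=n$.
Each step of GreedyCC after the $h$-th newly covers at least $n/k$ approvers of one candidate.
One of them is covered by $W^*$ and hence belongs to $X_h$.
By~\eqref{eq:residual} with $h=\lceil\sqrt{tn}\rceil$, there are at most $h+tn/h\le3\sqrt{tn}$ steps in total.
This is at most $\eps\sqrt n\cdot t$ unless $t<9/\eps^2$, in which case exhaustive search finds an optimal group in polynomial time.

Now suppose that $\nu=m$.
If $\Lambda+1\le\eps\sqrt m$, run GreedyCandidate.
Otherwise, apply Theorem~\ref{thm:tradeoff}(a) with $g=\max\{1,\lfloor\eps\sqrt m\rfloor\}$, for which $m/g=O(\Lambda)$.

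(b) For $g\le\nu$, Theorem~\ref{thm:tradeoff} gives ratio $g+\ln\nu+1$ in time $(e\nu)^{\nu/g}(mn)^{O(1)}$.
Take $g=\lceil\nu\ln(e\nu)/\Lambda\rceil$.

(c) If $\Lambda\le\nu^\delta$, run GreedyCandidate.
Otherwise, take $g=\lceil\nu^\delta\rceil$ in the bound just stated and use $\nu<\Lambda^{1/\delta}$.
\qed
\end{proof}

\section{Covering Systems}
\label{sec:systems}

In an election, each constraint comes from a candidate, and that candidate can itself be selected.
A reduction has to make such selections useless.
We deal with this once for both lower bounds.

A \emph{covering system} consists of a ground set $U$, a family $\calS$ of subsets of $U$, and a family $\calR$ of \emph{requirements} $(E,d)$, where $E\subseteq U$ and $1\le d\le|E|$.
A subfamily of $\calS$ \emph{satisfies} $(E,d)$ if its union contains at least $d$ elements of $E$.
The system is \emph{$t$-coverable} if at most $t$ members of $\calS$ suffice to satisfy all requirements.

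\begin{lemma}
\label{lem:election}
Consider a covering system whose ground set is partitioned into $T$ blocks.
Suppose that each block, each member of $\calS$, and each requirement set $E$ has at most $\omega$ elements, and that each such $E$ meets at most $Q$ blocks, where $Q\ge1$.
For any $n\ge6T\omega$ and $m\ge|\calS|+|\calR|+3T$, one can construct in time $(mn)^{O(1)}$ an instance $I$ with $n$ voters and $m$ candidates such that:
\begin{enumerate}[(a)]
\item If the system is $t$-coverable, then $\opt(I)\le t$.
\item Suppose that for any choice of at most $h$ members of $\calS$ and at most $hQ$ blocks, some requirement avoids these blocks and is not satisfied by these members. Then $\opt(I)>h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k:=2T$ and $L:=\lceil n/k\rceil\ge3\omega$.
Split the voters as evenly as possible into $T$ districts, one per block; each has between $2L-2$ and $2L$ voters.
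Identify the elements of each block with distinct voters of its district, and call the other voters \emph{dummies}.
Each district has at least $2L-2-\omega\ge L-1$ dummies.
Create the following candidates:
\begin{itemize}
\item for each $S\in\calS$, a candidate approved exactly by $S$;
\item for each $(E,d)\in\calR$, a candidate approved by $E$ and by $L-1+d-|E|$ dummies from one district that $E$ meets (this number lies between $0$ and $L-1$);
\item for each district, three \emph{fillers} whose approver sets partition the district and have size at most $L-1$ each.
\end{itemize}
Add copies of a filler until there are $m$ candidates.
All ballots are non-empty, and $k\le m$.

Only requirement candidates have $L$ or more approvers, and the candidate of $(E,d)$ has exactly $L-1+d$.
Thus a group is $n/k$-justifying if and only if, for each $(E,d)$, it covers at least $d$ approvers of this candidate.
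Part (a) follows.

For (b), let $|W|\le h$.
The approvers of the fillers and requirement candidates in $W$ lie in at most $hQ$ districts.
Take a requirement $(E,d)$ that avoids the corresponding blocks and is not satisfied by the members of $\calS$ in $W$.
Then $W$ covers fewer than $d$ voters in $E$ and none of the dummies of this requirement, so $W$ is not $n/k$-justifying.
\qed
\end{proof}

When extra voters are affordable, the condition in (b) can be ensured by copying.

\begin{lemma}
\label{lem:copies}
Given a covering system and integers $h\ge1$, $n\ge6(h+1)^2|U|$, and $m\ge|\calS|+(h+1)(|\calR|+3)$, one can construct in time $(mn)^{O(1)}$ an instance $I$ with $n$ voters and $m$ candidates such that $\opt(I)\le t$ if the system is $t$-coverable, and $\opt(I)>h$ if it is not $h$-coverable.
\end{lemma}

\begin{proof}
Take $h+1$ copies of $U$ as blocks, each with its own copy of every requirement.
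Replace each $S\in\calS$ by the union of its copies.
Apply Lemma~\ref{lem:election} with $Q=1$ and $\omega=(h+1)|U|$, noting that any $h$ blocks leave one copy untouched.
\qed
\end{proof}

\section{The Logarithmic Threshold}
\label{sec:log}

We now show that neither $m$ nor $n$ can be discounted in the guarantee of GreedyCandidate.

\begin{theorem}
\label{thm:log}
For every $\eps\in(0,1)$, there is an integer $c$ with the following property.
Given a 3-CNF formula $\Phi$ with $s$ clauses and integers $m,n$ satisfying $\nu\ge(s\Lambda)^c$ and $m\ge e^{c\sqrt\Lambda}$, one can compute in time $(mn)^{O(1)}$ an instance $I$ with $n$ voters and $m$ candidates, and an integer $t$, such that:
\begin{itemize}
\item (YES) If $\Phi$ is satisfiable, then $\opt(I)\le t$.
\item (NO) If $\Phi$ is unsatisfiable, then $\opt(I)>(1-\eps)\ln(mn)\cdot t$.
\end{itemize}
\end{theorem}

We need two known tools.
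A \emph{projection game} consists of a bipartite graph, a probability distribution on its edges, a set $\Sigma$ of left labels, a set $[p]$ of right labels, and a map $\pi_e\colon\Sigma\to[p]$ for each edge $e$.
A labeling of the vertices satisfies $e$ if $\pi_e$ maps the label of its left endpoint to that of its right endpoint.
The \emph{value} is the maximum, over all labelings, of the probability that a random edge is satisfied.

\begin{lemma}[\cite{MR10,DS14}]
\label{lem:game}
There is a constant $c_0$ such that, given $\Phi$ with $s$ clauses and $\Lambda\ge2$, one can construct in time polynomial in $s$ and $e^{\sqrt\Lambda}$ a projection game with the following properties.
The numbers of vertices, edges, and right labels are at most $(s\Lambda)^{c_0}$, and $|\Sigma|\le e^{c_0\sqrt\Lambda}$.
The left endpoint of a random edge is uniformly distributed.
If $\Phi$ is satisfiable, some labeling satisfies all edges; otherwise, the value is at most $\Lambda^{-3}$.
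\end{lemma}

\begin{proof}
For any $\zeta\in(0,1/2)$, possibly depending on $s$, Moshkovitz and Raz~\cite{MR10} reduce 3SAT to distinguishing value $1$ from value at most $\zeta$.
Their games are unweighted and have $s^{1+o(1)}\zeta^{-O(1)}$ edges, $\zeta^{-O(1)}$ right labels, and $\exp(\zeta^{-O(1)})$ left labels; the running time is polynomial in these quantities.
By Dinur and Steurer~\cite{DS14}, the $j$-fold parallel repetition of a projection game of value at most $\zeta$ has value at most $(4\zeta)^{j/4}$.
Take $\zeta=\Lambda^{-\kappa}/4$ for a small constant $\kappa>0$, and $j=\lceil12/\kappa\rceil$.
Finally, replace each left vertex of degree $d$ by $d$ copies, dividing the probability of each of its edges equally among them.
This preserves the value and makes the left endpoint uniform.
\qed
\end{proof}

A map $\chi\colon[p]\to[D]$ \emph{avoids} a partial map $\xi$ from $[p]$ to $[D]$ if $\chi(\beta)\ne\xi(\beta)$ wherever $\xi$ is defined.

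\begin{lemma}[Anti-universal sets~\cite{NSS95}]
\label{lem:nss}
Fix $D\ge2$.
For all $p$ and $r\ge2$, there is a family of at most $(\frac{D}{D-1})^r r^{O(\log r)}\log(2p)$ maps $[p]\to[D]$ such that every partial map defined on at most $r$ points is avoided by one of them.
It can be constructed in time polynomial in $p$ and this bound.
\end{lemma}

Feige's reduction has one element for each map in such a family.
We cut the label set in two and use one family for each side.
The maps of the first family become voters and those of the second become candidates, yet a solution has to cope with every \emph{pair} of maps.

\begin{proof}[of Theorem~\ref{thm:log}]
Let $\eta:=\eps/5$ and $D:=\lceil1/\eta\rceil$.
Take the game from Lemma~\ref{lem:game}, let $t$ be its number of left vertices, and put
\begin{gather*}
r_1:=\lfloor(1-2\eta)(D-1)\ln n\rfloor,\qquad r_2:=\lfloor(1-2\eta)(D-1)\ln m\rfloor,\\
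r:=r_1+r_2,\qquad h:=\lfloor(1-\eta)rt/D\rfloor.
\end{gather*}
Let $\calF_1$ and $\calF_2$ be the families from Lemma~\ref{lem:nss} for $r_1$ and $r_2$.
Since $(\frac{D}{D-1})^{D-1}\le e$, and $p\le\nu$ for $c\ge c_0$, we have $d:=|\calF_1|\le n^{1-\eta}$ and $|\calF_2|\le m^{1-\eta}$.

\smallskip\noindent\emph{Construction.}
A \emph{test} is a tuple $\tau=(e_1,\dots,e_D)$ of edges, not necessarily distinct, with a common right endpoint.
We write $u_j$ for the left endpoint of $e_j$.
For each test $\tau$, the ground set contains
\begin{itemize}
\item a \emph{light} element $(\tau,y,\chi)$ for all $y\in\{0,\dots,p\}$ and $\chi\in\calF_1$;
\item a \emph{heavy} element $(\tau,j,\beta,i)$ for all $j\in[D]$, $\beta\in[p]$, and $i\in[d]$.
\end{itemize}
There is a set $S_{u,a}$ for each left vertex $u$ and each $a\in\Sigma$.
For each test $\tau$ and each $j$ with $u_j=u$, writing $\beta=\pi_{e_j}(a)$, this set contains the light elements $(\tau,y,\chi)$ with $\beta\le y$ and $\chi(\beta)=j$, as well as the $d$ heavy elements $(\tau,j,\beta,i)$.
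For all $\tau$, $y\in\{0,\dots,p\}$, and $\psi\in\calF_2$, there is a requirement $(E_{\tau,y,\psi},d)$, where
\[
E_{\tau,y,\psi}:=\{(\tau,y,\chi):\chi\in\calF_1\}\cup\{(\tau,\psi(\beta),\beta,i):y<\beta\le p,\ i\in[d]\}.
\]

\smallskip\noindent\emph{YES case.}
Take a labeling that satisfies all edges, and the $t$ sets given by its left labels.
Consider $E_{\tau,y,\psi}$, and let $\beta$ be the label of the right endpoint of $\tau$.
If $\beta\le y$, each of the $d$ light elements $(\tau,y,\chi)$ lies in the set chosen for $u_{\chi(\beta)}$.
If $\beta>y$, the $d$ heavy elements $(\tau,\psi(\beta),\beta,i)$ lie in the set chosen for $u_{\psi(\beta)}$.
Hence the system is $t$-coverable.

\smallskip\noindent\emph{NO case.}
Choose any $h$ or fewer sets, and let $\Gamma(u)$ consist of the labels $a$ for which $S_{u,a}$ is chosen.
For a test, put $\Gamma_j:=\pi_{e_j}(\Gamma(u_j))$, and call the test \emph{small} if $\sum_j|\Gamma(u_j)|\le r$.
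We claim that $\Gamma_1,\dots,\Gamma_D$ are pairwise disjoint for some small test.

Sample a test by drawing the right endpoint of a random edge, and then $D$ independent edges conditioned on this endpoint.
Each $u_j$ is uniform, so $\sum_j|\Gamma(u_j)|$ has expectation at most $Dh/t\le(1-\eta)r$.
By Markov's inequality, the test is small with probability at least $\eta$.
If the claim fails, then by symmetry, with probability at least $\eta/D^2$ we have $|\Gamma(u_1)|,|\Gamma(u_2)|\le r$ and $\Gamma_1\cap\Gamma_2\ne\emptyset$.
Now give each left vertex $u$ a uniformly random label from $\Gamma(u)$.
Independently, for each right vertex $v$, draw an edge $e=(u,v)$ conditioned on $v$ and a uniformly random $a\in\Gamma(u)$, and label $v$ with $\pi_e(a)$.
Use an arbitrary label whenever a list is empty.
In expectation, this labeling has value at least $\eta/(Dr)^2\ge\eta/(D^4\Lambda^2)>\Lambda^{-3}$.
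This contradiction proves the claim.

Fix a test $\tau$ as in the claim, and define $\xi(\beta):=j$ for $\beta\in\Gamma_j$.
The domain of $\xi$ has at most $r_1+r_2$ points.
We can therefore choose $y$ so that at most $r_1$ of them are at most $y$, and at most $r_2$ of them exceed $y$.
Pick $\chi\in\calF_1$ avoiding $\xi$ on the former points and $\psi\in\calF_2$ avoiding $\xi$ on the latter.
The chosen sets miss the light element $(\tau,y,\chi)$ and all heavy elements of $E_{\tau,y,\psi}$.
They thus contain at most $d-1$ elements of $E_{\tau,y,\psi}$, so the system is not $h$-coverable.

\smallskip\noindent\emph{Parameters.}
With $Z:=(s\Lambda)^{c_0}$, we have $h\le\Lambda Z$ and
\[
|U|\le(D+2)Z^{D+1}n^{1-\eta},\qquad|\calR|\le2Z^{D+1}m^{1-\eta},\qquad|\calS|\le Ze^{c_0\sqrt\Lambda}.
\]
If $c$ is large enough in terms of $\eps$, the assumptions on $m$ and $n$ therefore allow us to apply Lemma~\ref{lem:copies}.
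In the NO case, it gives
\[
\opt(I)\ge h+1>(1-\eta)rt/D\ge((1-4\eta)\Lambda-1)\,t\ge(1-\eps)\Lambda t,
\]
as required.
\qed
\end{proof}

\begin{corollary}
\label{cor:log}
Fix $\eps\in(0,1)$.
\begin{enumerate}[(a)]
\item For every rational $a>0$, it is NP-hard to achieve ratio $(1-\eps)\ln(mn)$ on instances with $m=\lceil n^a\rceil$.
In particular, no polynomial-time algorithm has ratio $O(\ln n)$ unless $\mathrm{P}=\mathrm{NP}$.
\item Assume SH. There is $\gamma>0$ such that, for any integer-valued function $f$ with $n\le f(n)\le2^{n^\gamma}$ computable in time $n^{O(1)}$, no polynomial-time algorithm has ratio $(1-\eps)\ln(mn)$ on instances with $m=f(n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), let $n$ be a sufficiently large constant power of $s$ in Theorem~\ref{thm:log}.
The second assertion follows because $\ln(mn)\ge(1+a)\ln n$ and $a$ is arbitrary.
For (b), take $\gamma=1/(4c)$ and $n=s^{2c}$.
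Then $\Lambda\le\min\{2\sqrt s,\,2\ln m\}$, so the theorem applies, and the algorithm would decide 3SAT in time $2^{O(\sqrt s)}$.
\qed
\end{proof}

\section{The Square-Root Threshold}
\label{sec:sqrt}

Theorem~\ref{thm:tradeoff} achieves ratio about $g$ in time about $2^{\nu/g}$.
To match it, a reduction must create a gap of $g$ from a formula of size $s$ while keeping $\nu$ close to $gs$.
The polynomial losses of Section~\ref{sec:log} are too large for this, so we give a different reduction.

\begin{theorem}
\label{thm:sqrt}
Fix $\eps>0$.
Given a 3-CNF formula $\Phi$ with $s$ clauses and positive integers $g\le s$, $m$, and $n$ satisfying
\[
\min\{m,n\}\ge gs^{1+\eps}\qquad\text{and}\qquad\max\{m,n\}\ge2^{gs^\eps},
\]
one can compute in time $(mn)^{O(1)}$ an instance $I$ with $n$ voters and $m$ candidates, and an integer $t$, such that:
\begin{itemize}
\item (YES) If $\Phi$ is satisfiable, then $\opt(I)\le t$.
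\item (NO) If $\Phi$ is unsatisfiable, then $\opt(I)>gt$.
\end{itemize}
\end{theorem}

\subsection{The Reduction}

Fix an integer $D>2+5/\eps$, and set
\begin{gather*}
w:=\lceil s^{1/(D-2)}\rceil,\qquad b:=4w,\qquad T:=Db^{D-1},\qquad\ell:=gwb,\\
P:=2\ell b=32gw^3,\qquad K:=\lceil\ln^2w\rceil,\qquad Q:=3DK^{2D}.
\end{gather*}
Note that $Q$ is polylogarithmic in $w$, and that
\begin{equation}
\label{eq:sizes}
g\le w^{D-2},\qquad w^5\le s^\eps,\qquad w^{D+3}\le s^{1+\eps}.
\end{equation}
The core of the reduction is a hitting set instance whose gap survives the removal of a few blocks.

\begin{lemma}
\label{lem:hitting}
One can construct in time $2^{gw^4}$ a set $U$, partitioned into $T$ blocks of size $P$, and a non-empty family $\calE$ of at most $2^{gw^4}$ non-empty subsets of $U$, each meeting at most $Q$ blocks, such that:
\begin{enumerate}[(a)]
\item If $\Phi$ is satisfiable, some $Y\subseteq U$ with exactly $b$ elements in each block meets every member of $\calE$.
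\item Suppose that $\Phi$ is unsatisfiable.
Let $\calB$ be a collection of at most $T/\sqrt w$ blocks, and let $Y\subseteq U$ have at most $\ell$ elements in each block outside $\calB$.
Then some member of $\calE$ is disjoint from $Y$ and from all blocks in $\calB$.
\end{enumerate}
\end{lemma}

The proof borrows two ideas.
Hashing labels and then enumerating the locally unsatisfiable lists was used for parameterized {\sc Set Cover} by Guruswami and Ren~\cite{GR26} and by Lin and Zheng~\cite{LZ26}.
Decoding a tensor code from its values on a small random grid comes from Gopalan et al.~\cite{GGR11} and Hemenway et al.~\cite{HRW17}.
We also use the quasi-linear PCP theorem~\cite{BS08,D07}, followed by the standard reduction to bounded occurrences~\cite{PY91}.

\begin{lemma}[\cite{BS08,D07,PY91}]
\label{lem:pcp}
There are constants $\zeta>0$ and $\Delta$ and a polynomial-time algorithm that turns a 3-CNF formula $\Phi$ with $s$ clauses into a 3-CNF formula $\Phi'$ with $s(\log s)^{O(1)}$ variables, each occurring between $1$ and $\Delta$ times.
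If $\Phi$ is satisfiable, then so is $\Phi'$.
Otherwise, every assignment violates at least a $\zeta$ fraction of the clauses of $\Phi'$.
\end{lemma}

\begin{proof}[of Lemma~\ref{lem:hitting}]
Apply Lemma~\ref{lem:pcp}, and take disjoint copies of $\Phi'$ until the number of variables is between $w^D/2$ and $w^D$.
This preserves $\zeta$ and $\Delta$, and there are now at least $w^D/6$ clauses.
Identify the variables with distinct points of $[w]^D\subseteq[b]^D$.
A \emph{line in direction $j$} is a subset of $[b]^D$ obtained by fixing all coordinates except the $j$-th.
There are $T$ lines in total.

\smallskip\noindent\emph{Two codes.}
By the Gilbert--Varshamov bound, there is a linear code $\calC\subseteq\{0,1\}^b$ of dimension $w$ and minimum distance at least $b/10$.
Exhaustive search finds one in time $2^{O(w^2)}$.
After permuting coordinates, every string in $\{0,1\}^w$ is the prefix of exactly one codeword.

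We also need a map $H\colon\calC\to[2\ell]^b$.
A \emph{box} is a product $Z=Z_1\times\dots\times Z_b$ of subsets of $[2\ell]$ of size at most $\ell$ each.
We want
\begin{equation}
\label{eq:box}
|H^{-1}(Z)|\le P+2\qquad\text{for every box }Z.
\end{equation}
There are at most $2^P$ boxes, and each contains at most a $2^{-b}$ fraction of $[2\ell]^b$.
For a uniformly random $H$, the expectation of $\sum_Z2^{|H^{-1}(Z)|}$ is thus at most $2^P(1+2^{-b})^{2^w}\le2^{P+2}$.
Fix the values of $H$ one at a time, never increasing the conditional expectation of this sum.
This takes time $2^{O(P)}$ and yields~\eqref{eq:box}.

\smallskip\noindent\emph{Construction.}
Each line $\lambda$ has the block $\{\lambda\}\times[b]\times[2\ell]$, and $U$ is the union of these blocks.
The \emph{trace} of $u\in\calC$ on $\lambda$ is $\{(\lambda,i,H(u)_i):i\in[b]\}$.

A \emph{local solution} on a set $\calL$ of lines is a function $f\colon\bigcup\calL\to\{0,1\}$ such that $f|_\lambda\in\calC$ for all $\lambda\in\calL$, and $f$ satisfies every clause whose variables all lie in $\bigcup\calL$.
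Its trace is the union, over $\lambda\in\calL$, of the trace of $f|_\lambda$ on $\lambda$.
For each set $\calL$ of at most $Q$ lines, put into $\calE$ every non-empty subset of the union of their blocks that meets the trace of every local solution on $\calL$.
In particular, every block belongs to $\calE$.
Listing $\calE$ by brute force takes time $(T+1)^Q2^{O(PQ)}=2^{O(gw^3Q)}$, which is within the claimed bounds.

\smallskip\noindent\emph{Part (a).}
Extend a satisfying assignment arbitrarily to $[w]^D$, and encode it with $\calC$ along each of the $D$ directions in turn.
By linearity, the resulting function on $[b]^D$ is a codeword on every line.
It extends the assignment, so it restricts to a local solution on every $\calL$.
Its trace over all lines is the desired set $Y$.

\smallskip\noindent\emph{Part (b).}
We regard $\calB$ as a set of lines.
For $\lambda\notin\calB$, let $X_\lambda$ be the set of codewords whose trace on $\lambda$ is contained in $Y$.
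For $\lambda\in\calB$, let $X_\lambda:=\emptyset$.
By~\eqref{eq:box}, we have $|X_\lambda|\le P+2=w^{O(1)}$.
Say that a function \emph{fits} a set $\calL$ of lines if its restriction to each $\lambda\in\calL$ belongs to $X_\lambda$.

It suffices to find a non-empty set $\calL$ of at most $Q$ lines, disjoint from $\calB$, such that no local solution on $\calL$ fits $\calL$.
Indeed, the elements of the blocks of $\calL$ that lie outside $Y$ then form a non-empty set meeting the trace of every local solution on $\calL$.
This set is the required member of $\calE$.

We choose $\calL$ at random.
For each $j\in[D]$, draw $K$ uniform samples from $[b]$, and let $R_j$ be the set of their values.
Also draw $K^{D+1}$ uniformly random clauses.
All draws are independent.
For $x\in[b]^D$, let $\calL(x)$ consist of the lines
\[
\{x_1\}\times\dots\times\{x_{j-1}\}\times[b]\times\{y_{j+1}\}\times\dots\times\{y_D\}
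\]
with $j\in[D]$ and $y_i\in R_i$ for all $i>j$.
Let $\calL$ be the union of $\calL(x)$ over all variables $x$ of the sampled clauses.
Then $|\calL|\le3K^{D+1}\cdot DK^{D-1}=Q$.
We consider three events.

The \emph{first event} is that $\calL\cap\calB=\emptyset$.
Each line of $\calL$ is specified by the index of a sampled clause, a position in that clause, a direction $j$, and the index of one sample for each of $R_{j+1},\dots,R_D$.
There are at most $Q$ such specifications; fix one of them.
The variable $x$ in the given position equals any given point of $[w]^D$ with probability at most $6\Delta/w^D$.
Hence $(x_1,\dots,x_{j-1})$ takes any given value with probability at most $6\Delta/w^{j-1}$.
The last $D-j$ coordinates of the line are uniform in $[b]$ and independent of each other and of $x$.
So the specified line equals any given line with probability at most $6\Delta/w^{D-1}$, and the event fails with probability at most
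\[
Q\cdot\frac{T}{\sqrt w}\cdot\frac{6\Delta}{w^{D-1}}=O(Q/\sqrt w)=o(1).
\]

The \emph{second event} is that, for every $j$ and every line $\lambda$ in direction $j$, distinct members of $X_\lambda$ differ at some position in $R_j$.
By the distance of $\calC$, it fails with probability at most $T(P+2)^2(9/10)^K=o(1)$.

Fix $R_1,\dots,R_D$ for which the second event holds.
For a point $x$ and $0\le j\le D$, define
\[
G_j:=\{x_1\}\times\dots\times\{x_j\}\times R_{j+1}\times\dots\times R_D.
\]
These sets lie in $\bigcup\calL(x)$, the grid $G_0$ does not depend on $x$, and $G_D=\{x\}$.
We claim that two functions that fit $\calL(x)$ and agree on $G_0$ also agree at $x$.
Suppose that they agree on $G_{j-1}$.
Each point of $G_j$ lies on a line $\lambda\in\calL(x)$ in direction $j$, and the points of $\lambda$ with $j$-th coordinate in $R_j$ belong to $G_{j-1}$.
By the second event, the two functions agree on all of $\lambda$.
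Thus they agree on $G_j$, and the claim follows by induction.

For each $\alpha\colon G_0\to\{0,1\}$, we can now define an assignment $z_\alpha$.
Let $z_\alpha(x)$ be the common value at $x$ of the functions that fit $\calL(x)$ and extend $\alpha$, or $0$ if there are none.
There are at most $2^{K^D}$ of these assignments, and they do not depend on the sampled clauses.
The \emph{third event} is that each of them violates some sampled clause.
As $\Phi$ is unsatisfiable, it fails with conditional probability at most $2^{K^D}(1-\zeta)^{K^{D+1}}=o(1)$.

Fix an outcome in which all three events hold.
Suppose that a local solution $f$ on $\calL$ fits $\calL$, and let $\alpha:=f|_{G_0}$.
Then $f(x)=z_\alpha(x)$ for every variable $x$ of a sampled clause.
By the third event, $f$ violates one of these clauses, a contradiction.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sqrt}]
Take $U$ and $\calE$ from Lemma~\ref{lem:hitting}.
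By~\eqref{eq:sizes}, they can be computed in time $(mn)^{O(1)}$.

\underline{Case 1}: $n\le m$.
Group the blocks into $t:=\lceil T/(gw)\rceil$ \emph{bundles} of at most $gw$ blocks each.
Since $T\ge gw$, we have $h:=gt\le2T/w$.
For each bundle, let $\calS$ contain every set that consists of exactly $b$ elements from each block of that bundle.
The requirements are $(E,1)$ for $E\in\calE$.

Members of $\calS$ have at most $\ell$ elements, so we may take $\omega=PQ$ in Lemma~\ref{lem:election}.
Moreover, $|\calS|\le tP^{\ell}\le2^{gw^4}$.
By~\eqref{eq:sizes},
\[
6T\omega=O(Qgw^{D+2})\le n\qquad\text{and}\qquad|\calS|+|\calE|+3T\le2^{gw^5}\le m,
\]
so that lemma gives an instance $I$.
If $\Phi$ is satisfiable, the set $Y$ from Lemma~\ref{lem:hitting}(a) is a union of $t$ members of $\calS$, and $\opt(I)\le t$.

Suppose that $\Phi$ is unsatisfiable.
Consider at most $h$ members of $\calS$, with union $Y$, and at most $hQ$ blocks.
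Let $\calB$ contain these blocks, as well as the blocks of every bundle for which more than $gw$ sets were chosen.
There are at most $h/(gw)$ such bundles, so $|\calB|\le hQ+h\le T/\sqrt w$.
Every other block contains at most $gwb=\ell$ elements of $Y$.
Lemmas~\ref{lem:hitting}(b) and~\ref{lem:election}(b) now give $\opt(I)>h=gt$.

\underline{Case 2}: $n>m$.
Consider the {\sc Set Cover} instance with universe $\calE$ and one set $\{E\in\calE:v\in E\}$ for each $v\in U$.
Let $t:=bT$ and $h:=gt$.
If $\Phi$ is satisfiable, Lemma~\ref{lem:hitting}(a) gives a cover of size $t$.
If not, there is no cover of size at most $h$.
Indeed, a set $Y\subseteq U$ with $|Y|\le h$ has more than $\ell$ elements in at most $h/\ell=T/w$ blocks, so Lemma~\ref{lem:hitting}(b) applies.

View this instance as a covering system with the single requirement $(\calE,|\calE|)$.
By~\eqref{eq:sizes}, we have $6(h+1)^2|\calE|\le n$ and $TP+4(h+1)\le m$, so Lemma~\ref{lem:copies} completes the proof.
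\qed
\end{proof}

\subsection{Consequences}

We first record the time lower bound that matches Theorem~\ref{thm:tradeoff}.

\begin{theorem}
\label{thm:time}
Assume SH, and let $0<\delta<\mu\le\tau<1-\delta$ be rational constants.
No algorithm achieves ratio $\nu^\delta$ in time $2^{O(\nu^\tau)}$ on the instances with $m=2^{\lceil n^\mu\rceil}$.
The same holds for the instances with $n=2^{\lceil m^\mu\rceil}$.
\end{theorem}

\begin{proof}
Choose a rational $\kappa$ with $1/(1-\delta)<\kappa<1/\tau$.
Then choose $\eps>0$ with $\kappa\delta+1+\eps<\kappa$ and $\kappa\delta+\eps<\kappa\mu$.
Given a formula with $s$ clauses, let $\nu:=\lceil s^\kappa\rceil$ and $g:=\lceil\nu^\delta\rceil\le s$.
The conditions of Theorem~\ref{thm:sqrt} hold when $\{m,n\}=\{\nu,2^{\lceil\nu^\mu\rceil}\}$.
The algorithm returns a group of size at most $gt$ exactly when the formula is satisfiable.
This decides 3SAT in time $2^{O(s^{\kappa\tau})}$, contradicting SH.
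\qed
\end{proof}

\begin{corollary}
\label{cor:sqrt}
Assume SH, and fix a rational $\delta\in(0,1/2)$.
\begin{enumerate}[(a)]
\item No polynomial-time algorithm has ratio $n^\delta$, and none has ratio $m^\delta$.
\item If $\mu$ is rational and $\delta<\min\{\mu,1-\mu\}$, no polynomial-time algorithm has ratio $\nu^\delta$ on the instances with $\max\{m,n\}=2^{\lceil\nu^\mu\rceil}$.
\item If $\beta<1/\delta-1$, neither ratio $n^\delta$ nor ratio $m^\delta$ is achievable in time $\exp(O(\Lambda^\beta))$.
\item {\sc Set Cover} with $M$ sets has no polynomial-time $M^\delta$-approximation.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:time} with $\tau=\mu$ gives (b), and with $\tau=\mu=1/2$ it gives (a).
For (c), we may assume that $\beta\ge1$ is rational; take $\mu$ slightly above $\delta$ and $\tau=\beta\mu$.
For (d), use the {\sc Set Cover} instance from Case~2 above, with $\eps=1/2-\delta$ and $g=\lceil s^{2\delta}\rceil$.
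It has $M=TP\le gs^{1+\eps}\le s^2$ sets, so $M^\delta\le g$.
Its size and construction time are $2^{O(gs^\eps)}=2^{O(s^{1-\eps})}$.
\qed
\end{proof}

The exponents in (a)--(c) are matched by Corollary~\ref{cor:algorithms}, together with GreedyCandidate for $\mu\le1/2$ in (b).
Part (d) is tight as well.
If the universe has at most $2^{\sqrt M}$ elements, the greedy algorithm has ratio $O(\sqrt M)$.
Otherwise, the grouping argument of Theorem~\ref{thm:tradeoff}(a) gives ratio $\lceil\sqrt M\rceil$ in polynomial time.

Weaker hypotheses still give polynomial lower bounds.
Suppose only that 3SAT has no $2^{O(s^\theta)}$-time algorithm for some $\theta\in(0,1)$, and let $\delta<\theta/(1+\theta)$.
In the proof of Theorem~\ref{thm:time}, we can then take $\tau=\mu$ close to $\delta$ and $\kappa$ close to $1/(1-\delta)$, so that $\kappa\tau<\theta$.
This rules out ratio $n^\delta$ in polynomial time.
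The same exponent appears in a converse, with circuits in place of formulas.

\begin{proposition}
\label{prop:converse}
Let $\theta\in(0,1)$ be rational, and suppose that satisfiability of Boolean circuits with $v$ inputs and size $S$ can be decided in time $2^{O(v^\theta)}S^{O(1)}$.
Then ratio $O((n\ln n)^{\theta/(1+\theta)})$ is achievable in polynomial time.
\end{proposition}

\begin{proof}
Let $g:=\lceil(n\ln n)^{\theta/(1+\theta)}\rceil$.
If $\Lambda\le g$, run GreedyCandidate.
Otherwise, follow the algorithm of Theorem~\ref{thm:tradeoff}(b).
Each set $X$ that it enumerates is described by $v=O((n/g)\ln n)$ bits.
A circuit of size $(mn)^{O(1)}$ checks whether $X$ leads to an $n/k$-justifying group of size at most $(g+\ln n+1)t$.
We find such an $X$ by fixing its bits one at a time with the assumed algorithm.
Since $v^\theta=O(g)=O(\Lambda)$, this takes polynomial time.
\qed
\end{proof}

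\section{Conclusion and Future Work}

When $m$ and $n$ are polynomially related, the approximation threshold for smallest $n/k$-justifying groups is $\ln(mn)$, unless $\mathrm{P}=\mathrm{NP}$.
In terms of $n$ or $m$ alone, the optimal exponent is $1/2$ under SH, and we have determined how much time each smaller exponent costs.

When $\Lambda$ is polynomial in $\nu$, our bounds in general leave a factor of $\nu^{o(1)}$.
We do not know whether ratio $o(\sqrt n)$ is achievable in polynomial time, or whether the leading constant in Corollary~\ref{cor:log}(b) persists until $\ln m$ approaches $\sqrt n$.
It would also be interesting to close the gap between the hypothesis on formulas that suffices for our lower bound and the hypothesis on circuits that, by Proposition~\ref{prop:converse}, is necessary for it.

\end{document}
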